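\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Differentiability of measure solutions: a short proof]{Measure solutions to perturbed structured population models -- a short proof of differentiability for every H\"older exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_t^h$ be the measure solution of a nonlinear structured population model whose rates depend on a parameter $h$. Skrzeczkowski proved that $h\mapsto\mu_t^h$ is differentiable in the space $Z=\overline{\M(\R^+)}^{(C^{1+\alpha})^*}$ when $\alpha>\frac12$. We give a short proof that uses no approximation scheme. The difference quotients solve a linear equation, and a single Gronwall estimate for this equation, applied in two norms, shows that they converge. The argument works for every $\alpha\in(0,1]$, needs one derivative less of the interaction kernels, and shows that the derivative is $\alpha$-H\"older continuous in $h$.
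\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A structured population model follows the distribution of individuals over a trait such as age or size \cite{MD}. Cohorts of identical individuals are Dirac masses, so it is natural to let the distribution be a measure. Births and deaths change the total mass, and the distance suited to this situation is the flat metric. Well-posedness in this metric was established in \cite{GLM,GM,CCGU}.

We consider the nonlinear model
\begin{equation}\label{model}
\left\{\begin{array}{ll}
\partial_t\mu_t+\partial_x\big(b^h(x,\mu_t)\mu_t\big)=c^h(x,\mu_t)\mu_t & \text{in }\R^+\times[0,T],\\[2pt]
b^h(0,\mu_t)\,D_\lambda\mu_t(0)=\int_{\R^+}a^h(x,\mu_t)\,d\mu_t(x) & \text{in }[0,T],\\[2pt]
\mu_0=\nu,
\end{array}\right.
\end{equation}
where $D_\lambda\mu_t$ is the density with respect to Lebesgue measure and $h\in[-\frac12,\frac12]$ is a perturbation parameter. Optimization problems for such models, as in \cite{CGR}, lead one to ask whether the solution $\mu_t^h$ is differentiable in $h$. In the flat metric it need not be \cite[Example 3.5]{S}. Gwiazda, Hille, \L yczek and \'Swierczewska-Gwiazda \cite{GHLS} introduced the larger space $Z=\overline{\M}^{(C^{1+\alpha})^*}$ and proved differentiability in $Z$ for the linear transport equation.

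Skrzeczkowski \cite[Theorem 4.2]{S} proved differentiability in $Z$ for \eqref{model}, assuming $\alpha>\frac12$ and interaction kernels of class $C^{2+\alpha}$. His proof freezes the nonlinearity on dyadic time intervals, differentiates the approximate solutions, and exchanges two limits by estimating iterated renewal equations. For the nonlinear transport equation on $\R^d$, which has no birth term, Gwiazda, Hille and \L yczek \cite{GHL} obtained a $C^1$ result with nonlinearities of class $C^{3+\alpha}$, also through an approximation scheme. Equations for the derivative in the transport case were derived in \cite{ASS}.

Here we prove Skrzeczkowski's theorem directly, for all $\alpha\in(0,1]$ and for kernels of class $C^{1+\alpha}$ (Theorem \ref{main}). We work with the quotients $q^k=(\mu^k-\mu^h)/(k-h)$ of the exact solutions. They satisfy a linear equation with a source. We test it with a function that is constant along characteristics, and we leave the birth and mortality terms to Gronwall's inequality, so no renewal equation has to be solved. Applied in the flat norm, the resulting estimate shows that $q^k$ is bounded. Applied in $Z$, it gives
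\[
\norm{q_t^k-q_t^l}_Z\le C|k-l|^\alpha ,
\]
and the theorem follows by completeness. No result of \cite{S} is used.

The tools are classical. Testing along characteristics is Holmgren's duality method, and duality also underlies the stability theory of \cite{GLM}. We factor the increments of the coefficients by Hadamard's lemma, as in the proof that solutions of an ODE are differentiable in a parameter \cite[Chapter V]{H}. The strategy of proving Lipschitz dependence in one norm and differentiability in a weaker one is familiar from kinetic theory \cite{K,MM}. It was recently applied to difference quotients for a nonlocal traffic model with a smooth velocity law, using the norms of $H^1$ and $L^2$ \cite[Theorem 2.8]{FGIZ}. Our contribution is to carry out this strategy for measures, with the birth condition, and with only $C^{1+\alpha}$ data.

Section \ref{review} fixes the setting, and Section \ref{linear} contains the linear estimate. The main theorem is stated and proved in Section \ref{nonlinear} and discussed in Section \ref{discussion}. Existence and uniqueness of solutions are checked in Appendix \ref{wellposed}.

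\section{Review of spaces and solutions}\label{review}

\subsection{H\"older spaces and the space $Z$}
Throughout, $\R^+=[0,\infty)$, $I=[-\frac12,\frac12]$, $T>0$ and $\alpha\in(0,1]$. For a scalar or vector function $g$ on a convex subset of a Euclidean space, let $[g]_\alpha=\sup_{x\ne y}|g(x)-g(y)|/|x-y|^\alpha$ and
\[
\norm{g}_{C^{0,\alpha}}=\norm{g}_\infty+[g]_\alpha,\quad
\norm{g}_{C^1}=\norm{g}_\infty+\norm{Dg}_\infty,\quad
\norm{g}_{C^{1+\alpha}}=\norm{g}_{C^1}+[Dg]_\alpha .
\]
The spaces $C^{0,\alpha}$, $C^1$ and $C^{1+\alpha}$ consist of the functions with finite norm, continuously differentiable in the last two cases. We use the following elementary rules, each with the corresponding bound on norms. All three spaces are closed under products, and $C^1\subset C^{0,\alpha}$. If $g\in C^{0,\alpha}$ and $u$ is Lipschitz, then $g\circ u\in C^{0,\alpha}$. Hence, by the chain rule, if $Du\in C^{0,\alpha}$ then $g\mapsto g\circ u$ preserves both $C^1$ and $C^{1+\alpha}$.

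Let $\M=\M(\R^+)$ be the space of bounded signed Radon measures on $\R^+$, let $\M^+$ be the cone of nonnegative ones, and write $\pair{\sigma}{\xi}=\int\xi\,d\sigma$. Besides the total variation norm we use
\[
\norm{\sigma}_\flat=\sup_{\norm{\xi}_{C^1}\le1}\pair{\sigma}{\xi},\qquad
\norm{\sigma}_Z=\sup_{\norm{\xi}_{C^{1+\alpha}}\le1}\pair{\sigma}{\xi},
\]
so that $\norm{\sigma}_Z\le\norm{\sigma}_\flat\le\norm{\sigma}_{TV}$. The norm $\norm{\cdot}_\flat$ induces the flat metric. The Banach space $Z$ is the closure of $\M$ in $(C^{1+\alpha}(\R^+))^*$.

The following standard interpolation inequality allows us to test with a function that is only H\"older continuous.

\begin{lem}\label{interpolation}
For $\sigma\in\M$, $g\in C^{0,\alpha}(\R^+)$ and $\varepsilon\in(0,1]$,
\[
|\pair{\sigma}{g}|\le\big(\varepsilon^\alpha\norm{\sigma}_{TV}+\varepsilon^{\alpha-1}\norm{\sigma}_\flat\big)\norm{g}_{C^{0,\alpha}}.
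\]
\end{lem}

\begin{proof}
Let $g_\varepsilon(x)=\varepsilon^{-1}\int_x^{x+\varepsilon}g(y)\,dy$. Then $\norm{g-g_\varepsilon}_\infty\le\varepsilon^\alpha[g]_\alpha$. Since $g_\varepsilon'(x)=(g(x+\varepsilon)-g(x))/\varepsilon$, we also have $\norm{g_\varepsilon}_{C^1}\le\varepsilon^{\alpha-1}\norm{g}_{C^{0,\alpha}}$. Now write $g=(g-g_\varepsilon)+g_\varepsilon$.
\end{proof}

\subsection{Measure solutions}
A subscript $s$ or $t$ always denotes evaluation at that time. Given rates $a_s,b_s,c_s$ on $\R^+$, define
\begin{equation}\label{generator}
L_s\psi=b_s\psi'+c_s\psi+a_s\psi(0).
\end{equation}
The last term encodes the boundary condition. A \emph{test function on $[0,t]$} is an element of $C^1([0,t]\times\R^+)$, so it is bounded and has bounded derivatives.

\begin{defn}\label{solution}
A \emph{measure solution} of \eqref{model} is a narrowly continuous curve $\mu:[0,T]\to\M^+$ such that, for all $t\in[0,T]$ and all test functions $\varphi$ on $[0,t]$,
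\begin{equation}\label{weak}
\pair{\mu_t}{\varphi_t}=\pair{\nu}{\varphi_0}+\int_0^t\pair{\mu_s}{\partial_s\varphi_s+L_s\varphi_s}\,ds .
\end{equation}
Here $L_s$ is formed with the rates $a^h(\cdot,\mu_s)$, $b^h(\cdot,\mu_s)$, $c^h(\cdot,\mu_s)$.
\end{defn}

This is the notion of solution in \cite{GLM} and \cite[Appendix A]{S}, where \eqref{weak} is written for $t=T$. The identity for other $t$ follows by cutting $\varphi$ off in time and using narrow continuity.

\section{A stability estimate for the linear problem}\label{linear}

In this section $a,b,c$ are given continuous functions on $[0,T]\times\R^+$, and $L_s$ is defined by \eqref{generator}. We assume that for some constant $R$:
\begin{description}
\item[(A1)] $\norm{a_s}_{C^{1+\alpha}},\norm{b_s}_{C^{1+\alpha}},\norm{c_s}_{C^{1+\alpha}}\le R$ for all $s$,
\item[(A2)] $\partial_xb$ is continuous on $[0,T]\times\R^+$, and $b_s(0)>0$ for all $s$.
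\end{description}
Let $E$ be either $C^1(\R^+)$ or $C^{1+\alpha}(\R^+)$. The dual norm $\norm{\cdot}_{E^*}$ of a measure is then $\norm{\cdot}_\flat$ or $\norm{\cdot}_Z$, respectively.

\begin{lem}\label{stability}
Assume \textup{(A1)--(A2)}. Let $\sigma:[0,T]\to\M$ be continuous for $\norm{\cdot}_\flat$. Suppose that, for all $t\in[0,T]$ and all test functions $\varphi$ on $[0,t]$,
\begin{equation}\label{source}
\pair{\sigma_t}{\varphi_t}=\int_0^t\Big(\pair{\sigma_s}{\partial_s\varphi_s+L_s\varphi_s}+S_s(\varphi_s)\Big)\,ds,
\end{equation}
where the functionals $S_s$ satisfy, for some $\eta\ge0$,
\[
|S_s(\psi)|\le R\big(\eta+\norm{\sigma_s}_{E^*}\big)\norm{\psi}_E\qquad\text{for all }\psi\in E .
\]
Then $\norm{\sigma_t}_{E^*}\le C\eta$ on $[0,T]$, with $C$ depending only on $R$ and $T$.
\end{lem}

\begin{proof}
Extend $b_s$ to $x<0$ as $b_s(0)+x\,b_s'(0)$. Then $b$ and $\partial_xb$ are continuous and $|\partial_xb|\le R$. So the flow defined by
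\[
\partial_rX(r;s,x)=b_r(X(r;s,x)),\qquad X(s;s,x)=x,
\]
exists globally and is continuously differentiable \cite[Chapter V, Theorem 3.1]{H}, with
\[
\partial_xX(t;s,x)=\exp\int_s^tb_r'(X(r;s,x))\,dr .
\]
Since $b_r(0)>0$, the map $X(r;s,\cdot)$ sends $\R^+$ into $\R^+$ for $r\ge s$. The formula shows that this map is Lipschitz with constant $e^{RT}$. Thus the integrand is bounded in $C^{0,\alpha}(\R^+)$, and therefore so is $\partial_xX(t;s,\cdot)$.

Fix $t$ and $\xi$ with $\norm{\xi}_E\le1$, and put $\varphi_s(x)=\xi(X(t;s,x))$ for $s\le t$. Then $\varphi_t=\xi$ and $\norm{\varphi_s}_E\le C$. As $\varphi$ is constant along characteristics, $\partial_s\varphi_s=-b_s\varphi_s'$. In particular $\varphi$ is a test function on $[0,t]$, and
\[
\norm{\partial_s\varphi_s+L_s\varphi_s}_E=\norm{c_s\varphi_s+a_s\varphi_s(0)}_E\le C .
\]
Insert $\varphi$ in \eqref{source} and take the supremum over $\xi$. This gives
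\[
\norm{\sigma_t}_{E^*}\le C\int_0^t\big(\eta+\norm{\sigma_s}_{E^*}\big)\,ds .
\]
The integrand is continuous, so Gronwall's inequality finishes the proof.
\end{proof}

\section{Nonlinear problem}\label{nonlinear}

As in \cite{S}, each model function $f\in\{a,b,c\}$ has the form
\begin{equation}\label{form}
f^h(x,\mu)=F^0\Big(x,\int K_{F^0}(x,y)\,d\mu(y)\Big)+h\,F_P\Big(x,\int K_{F_P}(x,y)\,d\mu(y)\Big),
\end{equation}
with its own functions $F^0,F_P$ and kernels $K_{F^0},K_{F_P}$. The second argument of $F^0$ and $F_P$ ranges over $J=\R^+$ or $J=\R$. For \eqref{form} to be defined, the kernels are understood to take values in $J$. We assume:
\begin{description}
\item[(N1)] $F^0,F_P\in C^{1+\alpha}(\R^+\times J)$ for each $f$,
\item[(N2)] $K_{F^0},K_{F_P}\in C^{1+\alpha}(\R^+\times\R^+)$ for each $f$,
\item[(N3)] $b^h(0,\mu)>0$ for all $h\in I$ and $\mu\in\M^+$,
\item[(N4)] $a^h(\cdot,\mu)\ge0$ for all $h\in I$ and $\mu\in\M^+$.
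\end{description}
These are the hypotheses of \cite{S}, except that (N2) there requires $C^{2+\alpha}$. For $\nu\in\M^+$ and $h\in I$, problem \eqref{model} has exactly one measure solution $\mu^h$ (see Appendix \ref{wellposed}). From now on, $C$ denotes a constant that depends only on $T$, $\nu(\R^+)$ and the norms in (N1)--(N2). In particular, it does not depend on time or on the values of the parameter.

\begin{thm}\label{main}
Let $\alpha\in(0,1]$ and $\nu\in\M^+$, and assume \textup{(N1)--(N4)}. Then $h\mapsto\mu^h$ is Fr\'echet differentiable as a map from $I$ to $C([0,T],Z)$, one-sidedly at the endpoints. Its derivative $z^h=\partial_h\mu^h$ satisfies, for all $h,k\in I$ and $t\in[0,T]$,
\[
\norm{\mu_t^k-\mu_t^h-(k-h)z_t^h}_Z\le C|k-h|^{1+\alpha},\qquad
\norm{z_t^k-z_t^h}_Z\le C|k-h|^\alpha .
\]
\end{thm}

We first check that the rates along a solution satisfy (A1)--(A2). Then we apply Lemma \ref{stability} twice: to one difference quotient with $E=C^1$, and to the difference of two quotients with $E=C^{1+\alpha}$.

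\subsection{Regularity of the model functions along solutions}\label{regularity}
Fix $f\in\{a,b,c\}$. Put $K=(K_{F^0},K_{F_P})$ and $(K\sigma)(x)=\pair{\sigma}{K(x,\cdot)}\in\R^2$. For $\sigma\in\M$ we have
\begin{equation}\label{kernel}
\norm{K\sigma}_{C^{1+\alpha}}\le C\norm{\sigma}_{TV},\qquad
\norm{K\sigma}_\infty\le C\norm{\sigma}_Z,\qquad
\norm{K\sigma}_{C^{0,\alpha}}\le C\norm{\sigma}_\flat .
\end{equation}
The first bound follows by differentiating under the integral, and the second from $\norm{K(x,\cdot)}_{C^{1+\alpha}}\le C$. For the third, note that $K$ and $\partial_yK$ belong to $C^{0,\alpha}$, so $\norm{K(x,\cdot)-K(x',\cdot)}_{C^1}\le C|x-x'|^\alpha$.

Next let $\Phi(x,u)=F^0(x,u_1)+u_0F_P(x,u_2)$ for $u=(u_0,u_1,u_2)$. This function is of class $C^{1+\alpha}$ on the convex set $\R^+\times I\times J^2$. The rate along the solution $\mu^h$ is
\[
f_s^h(x):=f^h(x,\mu_s^h)=\Phi\big(x,u_s^h(x)\big),\qquad\text{where }u_s^h=(h,K\mu_s^h).
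\]
We write $L_s^h$ for the operator \eqref{generator} with rates $a_s^h,b_s^h,c_s^h$.

Let $A$ be an upper bound for $|a^h|+|c^h|$. Taking $\varphi\equiv1$ in \eqref{weak} and using Gronwall's inequality, we get $\mu_s^h(\R^+)\le\nu(\R^+)e^{AT}$. By \eqref{kernel} and the chain rule it follows that
\begin{equation}\label{apriori}
\norm{\mu_s^h}_{TV}+\norm{u_s^h}_{C^{1+\alpha}}+\norm{f_s^h}_{C^{1+\alpha}}\le C .
\end{equation}
The functions $u^h$ and $\partial_xu^h$ are continuous in $s$ by narrow continuity, and equicontinuous in $x$ by \eqref{apriori}. Hence $f^h$ and $\partial_xf^h$ are jointly continuous, and the rates of $L^h$ satisfy (A1)--(A2) with $R\le C$.

Finally, \eqref{weak} with $\varphi$ independent of time gives $\norm{\mu_t^h-\mu_s^h}_\flat\le C|t-s|$. So $\mu^h$ is continuous for $\norm{\cdot}_\flat$, and $\mu^h\in C([0,T],Z)$.

\subsection{Boundedness of difference quotients in the flat norm}
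Fix $h\in I$. For $k\in I\setminus\{h\}$ define
\[
q_s^k=\frac{\mu_s^k-\mu_s^h}{k-h},\qquad
f_s^{[k]}=\frac{f_s^k-f_s^h}{k-h},\qquad
D_s^k=\frac{L_s^k-L_s^h}{k-h},
\]
so that $D_s^k\psi=b_s^{[k]}\psi'+c_s^{[k]}\psi+a_s^{[k]}\psi(0)$. Subtracting the identities \eqref{weak} for $\mu^k$ and $\mu^h$ and dividing by $k-h$, we obtain
\begin{equation}\label{quotient}
\pair{q_t^k}{\varphi_t}=\int_0^t\Big(\pair{q_s^k}{\partial_s\varphi_s+L_s^h\varphi_s}+\pair{\mu_s^k}{D_s^k\varphi_s}\Big)\,ds .
\end{equation}
Since $u_s^k-u_s^h=(k-h)(1,Kq_s^k)$, the fundamental theorem of calculus gives
\begin{equation}\label{hadamard}
f_s^{[k]}=G_s^k\cdot(1,Kq_s^k),\qquad
G_s^k(x)=\int_0^1\nabla_u\Phi\big(x,(1-\theta)u_s^h(x)+\theta u_s^k(x)\big)\,d\theta .
\end{equation}
Here $\nabla_u\Phi\in C^{0,\alpha}$, and $u_s^h,u_s^k$ are uniformly Lipschitz by \eqref{apriori}. Hence $\norm{G_s^k}_{C^{0,\alpha}}\le C$, and the third bound in \eqref{kernel} yields
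\begin{equation}\label{coefficient}
\norm{f_s^{[k]}}_{C^{0,\alpha}}\le C\big(1+\norm{q_s^k}_\flat\big).
\end{equation}

\begin{lem}\label{lipschitz}
We have $\norm{q_t^k}_\flat\le C$. Consequently, $\norm{\mu_t^k-\mu_t^l}_\flat\le C|k-l|$ for all $k,l\in I$.
\end{lem}

\begin{proof}
By \eqref{apriori} and \eqref{coefficient},
\[
|\pair{\mu_s^k}{D_s^k\psi}|\le C\norm{D_s^k\psi}_\infty\le C\big(1+\norm{q_s^k}_\flat\big)\norm{\psi}_{C^1}.
\]
Apply Lemma \ref{stability} to \eqref{quotient} with $E=C^1$ and $\eta=1$. The second claim follows because $h$ was arbitrary and $C$ does not depend on it.
\end{proof}

\subsection{Convergence of difference quotients and proof of Theorem \ref{main}}

\begin{lem}\label{holder}
For $k,l\in I\setminus\{h\}$ we have $\norm{q_t^k-q_t^l}_Z\le C|k-l|^\alpha$.
\end{lem}

\begin{proof}
We may assume that $\varepsilon:=|k-l|>0$; note that $\varepsilon\le1$. By \eqref{quotient}, the curve $\sigma=q^k-q^l$ satisfies \eqref{source} with $L=L^h$ and
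\[
S_s(\psi)=\pair{\mu_s^k-\mu_s^l}{D_s^k\psi}+\pair{\mu_s^l}{(D_s^k-D_s^l)\psi}.
\]
Let $\norm{\psi}_{C^{1+\alpha}}\le1$. We estimate the two terms in turn.

By \eqref{coefficient} and Lemma \ref{lipschitz}, $\norm{D_s^k\psi}_{C^{0,\alpha}}\le C$. The measure $\mu_s^k-\mu_s^l$ has total variation at most $C$ and flat norm at most $C\varepsilon$. So Lemma \ref{interpolation} gives
\begin{equation}\label{firstterm}
|\pair{\mu_s^k-\mu_s^l}{D_s^k\psi}|\le C\varepsilon^\alpha .
\end{equation}

For the second term, \eqref{kernel} and Lemma \ref{lipschitz} give $\norm{Kq_s^k}_\infty\le C$ and $\norm{u_s^k-u_s^l}_\infty\le C\varepsilon$. As $\nabla_u\Phi\in C^{0,\alpha}$, the latter bound implies $\norm{G_s^k-G_s^l}_\infty\le C\varepsilon^\alpha$. By \eqref{hadamard},
\[
f_s^{[k]}-f_s^{[l]}=(G_s^k-G_s^l)\cdot(1,Kq_s^k)+G_s^l\cdot(0,K\sigma_s).
\]
Using $\norm{K\sigma_s}_\infty\le C\norm{\sigma_s}_Z$, we obtain $\norm{f_s^{[k]}-f_s^{[l]}}_\infty\le C(\varepsilon^\alpha+\norm{\sigma_s}_Z)$ for $f=a,b,c$. Therefore
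\[
|\pair{\mu_s^l}{(D_s^k-D_s^l)\psi}|\le C\big(\varepsilon^\alpha+\norm{\sigma_s}_Z\big).
\]
Thus Lemma \ref{stability} applies with $E=C^{1+\alpha}$ and $\eta=\varepsilon^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{holder}, the quotients $q^k$ satisfy the Cauchy criterion in the Banach space $C([0,T],Z)$ as $k\to h$. Their limit $z^h$ is the derivative. Letting $l\to h$ in Lemma \ref{holder} gives
\[
\Big\lVert\frac{\mu_t^k-\mu_t^h}{k-h}-z_t^h\Big\rVert_Z\le C|k-h|^\alpha ,
\]
which is the first estimate. The quotient is symmetric in $h$ and $k$, so the same bound holds with $z_t^k$ in place of $z_t^h$. The triangle inequality then gives the second estimate.
\end{proof}

\section{Summary, discussion and perspectives}\label{discussion}

In \cite{S}, the difference quotients of the $n$th and $(n+1)$st dyadic approximations are shown to differ by $O(2^{(1-2\alpha)n})$. This bound is summable only for $\alpha>\frac12$, and \cite[Section 5]{S} suggests that a different method would be needed to go further. Theorem \ref{main} shows that the threshold is not a feature of the equation. The H\"older exponent in the theorem cannot be improved, as the translation example of \cite{S} shows.

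\begin{ex}
Let $a^h=c^h=0$, $b^h=1+h$ and $\nu=\delta_0$. Then $\mu_t^h=\delta_{(1+h)t}$ and $\pair{z_t^h}{\xi}=t\,\xi'((1+h)t)$. Fix $t>0$ and choose $\xi\in C^{1+\alpha}$ with $\xi'(x)=|x-t|^\alpha$ near $x=t$. For small $h$ we get $\pair{z_t^h-z_t^0}{\xi}=t^{1+\alpha}|h|^\alpha$.
\end{ex}

\begin{rem}
The proof uses \eqref{form} only through the representation $f^h(x,\mu)=\Phi(x,h,K\mu(x))$ with $\Phi$ and $K$ of class $C^{1+\alpha}$. It therefore allows any $C^{1+\alpha}$ dependence on $h$ and any finite number of kernels. With $K=0$ it also gives the differentiability results for linear models in \cite[Theorems 3.1 and 3.2]{S}.
\end{rem}

\begin{rem}
The derivative solves the linearized equation, which addresses a question in \cite[Section 5]{S}. As $k\to h$, the functions \eqref{hadamard} converge uniformly to $\dot f_s:=\nabla_u\Phi(\cdot,u_s^h)\cdot(1,Kz_s^h)$. If $\xi,\xi'\in C^{1+\alpha}$, then $L_s^h\xi$ is bounded in $C^{1+\alpha}$. Take $\varphi=\xi$ in \eqref{quotient} and use \eqref{firstterm}, whose proof also covers $l=h$. In the limit,
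\[
\pair{z_t^h}{\xi}=\int_0^t\Big(\pair{z_s^h}{L_s^h\xi}+\pair{\mu_s^h}{\dot b_s\xi'+\dot c_s\xi+\dot a_s\xi(0)}\Big)\,ds .
\]
\end{rem}

Theorem \ref{main} provides, for every $\alpha$, the continuous differentiability that gradient methods require. It would be natural to try the same argument for systems and for higher derivatives in $h$; we have not done so here.

\appendix
\section{Well-posedness under (N1)--(N4)}\label{wellposed}

Theorem \ref{main}, like its counterpart in \cite{S}, presupposes a solution. Existence follows from the next result by a truncation similar to that in \cite[Appendix A]{S}.

\begin{thm}[Gwiazda, Lorenz, Marciniak-Czochra \cite{GLM}]\label{existence}
Let $a,b,c:\R^+\times\M^+\to\R$ satisfy $a\ge0$ and $b(0,\mu)>0$. For $f=a,b,c$, suppose that $\sup_{\mu\in\M^+}\norm{f(\cdot,\mu)}_{W^{1,\infty}}<\infty$ and that $\mu\mapsto f(\cdot,\mu)$ is Lipschitz from the flat metric to the supremum norm. Then for every $\nu\in\M^+$ the model \eqref{model} with these rates has a measure solution on $[0,T]$.
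\end{thm}

Fix $h$. Since $\Phi$ is Lipschitz, \eqref{kernel} gives
\begin{equation}\label{lipmu}
\norm{f^h(\cdot,\mu)-f^h(\cdot,\tilde\mu)}_\infty\le C\norm{\mu-\tilde\mu}_\flat\qquad\text{for }\mu,\tilde\mu\in\M^+ .
\end{equation}

\emph{Existence.} Let $M=1+\nu(\R^+)e^{AT}$ and $\pi(\mu)=M\mu/\max(M,\norm{\mu}_\flat)$. The map $\pi$ is the radial retraction onto a ball of a normed space, so it is $2$-Lipschitz. Also, $\norm{\mu}_\flat=\norm{\mu}_{TV}$ on $\M^+$. By \eqref{kernel} and \eqref{lipmu}, the rates $f^h(x,\pi(\mu))$ satisfy the hypotheses of Theorem \ref{existence}. The mass bound of Section \ref{regularity} used only $|a|+|c|\le A$, so the resulting solution has mass less than $M$. Hence $\pi(\mu_t)=\mu_t$, and $\mu$ solves \eqref{model}.

\emph{Uniqueness.} Let $\mu$ and $\tilde\mu$ be solutions, with operators $L$ and $\tilde L$. The estimates of Section \ref{regularity} hold for both. The curve $\sigma=\tilde\mu-\mu$ satisfies \eqref{source} with $S_s(\psi)=\pair{\tilde\mu_s}{(\tilde L_s-L_s)\psi}$, and $|S_s(\psi)|\le C\norm{\sigma_s}_\flat\norm{\psi}_{C^1}$ by \eqref{lipmu}. Lemma \ref{stability} with $E=C^1$ and $\eta=0$ gives $\sigma=0$.

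\end{document}
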